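\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cW}{\mathcal W}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Quantum KP Charges in Closed Form at Every Level}\\[20pt]
{\large ABSTRACT}
\end{center}

Yu and Wu found commuting quantum KP charges in the $SL(2,R)_k/U(1)$ model at $k=1$ and conjectured their existence for general $k$. We give a closed formula for the charges of all spins. It holds in the two-parameter algebra $\cW(c,\lambda)$ without exceptional values, and in the coset model at every noncritical level. The densities are residues of the solution of one linear equation, which involves only the spin two and spin three currents and an extra free boson. Taylor coefficients of the same solution quantize KP in its first Hamiltonian structure, $W_{1+\infty}$, at every central charge. This proves a conjecture of Freeman and West.

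\section{Introduction}

Yu and Wu [1] quantized the second Hamiltonian structure of the KP hierarchy, the nonlinear $\hat W_\infty$ algebra, by means of the $SL(2,R)_k/U(1)$ model. At $k=1$ they obtained a charge of each spin in closed form and proved uniqueness and commutativity. For general $k$ they gave three charges and conjectured the existence of the rest. They left open the same problem for the first Hamiltonian structure, the linear algebra $W_{1+\infty}$. There Freeman and West [2] computed the lowest charges and conjectured that the series is infinite and unique.

Recall that the classical KP flows and their Hamiltonians are
\[
\frac{\partial L}{\partial t_m}=[(L^m)_+,L],\qquad
\frac1m\oint\Res L^m,\qquad L=D+\sum_{r\ge0}u_rD^{-r-1}. \tag{1.1}
\]
In the quantum theory the currents generate a vertex algebra. We write $X_{(n)}Y$ for the coefficient of $(z-w)^{-n-1}$ in $X(z)Y(w)$, and $(XY)=X_{(-1)}Y$. A local charge $\oint X$ is the class of $X$ modulo total derivatives. It acts by $X_{(0)}$, and $[\oint X,\oint Y]=\oint X_{(0)}Y$. The problem is to find what replaces $\Res L^m$.

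Much has been learned since [1]. Linshaw [3] constructed a universal algebra $\cW(c,\lambda)$, which has the coset algebra and the $W_N$ algebras among its quotients. Feigin and Frenkel [4] proved by a cohomological argument that the local charges of $W_N$ exist at generic level. The coset charges, which quantize the AKNS hierarchy, were studied in [5], and charges of low spin in the two-parameter algebra were computed in [6]. Recently Zhao [7] gave an explicit construction of all quantum KdV charges of the Virasoro algebra at every central charge. Existence in $\cW(c,\lambda)$ for generic parameters can presumably be drawn from [4] by interpolation in $N$. That would give neither a formula nor control of special parameters, and we obtain both.

We adjoin a free current $J$ to $\cW(c,\lambda)$ and study the equation
\[
\partial\,\frac{\partial G}{\partial\tau}=\mu\,\cQ(\tau)\,G,\qquad G=\tau^{-\mu}\big(J+O(\tau)\big), \tag{1.2}
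\]
where $\cQ(\tau)$ is the cubic Hamiltonian of the intermediate long wave (ILW) system. We prove that it has a local solution whose coefficients are rational in $\mu$. The residue at $\mu=m$ gives the quantum counterpart of $\Res L^m$, written out in eq.~(3.1). The Taylor expansion at $\mu=0$ gives the charges of the first Hamiltonian structure.

Several ingredients are borrowed. The Hamiltonian $\cQ(\tau)$ is that of Litvinov and Alfimov [8]. Eq.~(1.2) is modelled on the recursion of Buryak and Rossi [9], which covers the ILW system of a single boson. Integrals of screening currents with a shifted affine screening occur in [10], and the relation of screening integrals to local charges goes back to [2,11]. What is new here is the solvability of (1.2) over $\cW(c,\lambda)$ and the extraction of both KP hierarchies from it.

Section 2 solves eq.~(1.2). Section 3 defines the charges and proves their uniqueness and commutativity. Section 4 treats the coset model, the $W_N$ reductions and the first Hamiltonian structure.

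\section{Quantum $\hat W_\infty$ and an Extra Boson}

We use the following results of [3]. The vertex algebra $\cW=\cW(c,\lambda)$ is defined over $\mathbb C[c,\lambda]$. It is freely generated by a Virasoro current $W^2=T$ of central charge $c$, a primary current $W^3=W$ of weight three, and $W^{i+1}=W_{(1)}W^i$ for $i\ge3$. It has the automorphism $W^i\to(-1)^iW^i$, which we call parity. At generic level, the algebra $W_N$ ($N\ge3$) is a quotient of $\cW$ on the curve
\[
\lambda\,(N-2)\big(3N^2-N-2+c(N+2)\big)=N^2-1. \tag{2.1}
\]
For generic $p=1/k$, the coset algebra of [1], that is the parafermion algebra of $sl_2$ at level $-k$, is a quotient at
\[
c=\frac{2(1+p)}{1-2p},\qquad \lambda=\frac{p(p-1)}{(1+2p)(3-4p)}. \tag{2.2}
\]
We take $\cW$ on this curve as the meaning of quantum $\hat W_\infty$ with independent currents.

In [3] the normalization is $W_{(5)}W=c/3$. We rescale $W$ so that $W_{(5)}W=\zeta c/3$, with any $\zeta\ne0$, and put
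\[
\ell=8\zeta\lambda,\qquad \omega^2=\tfrac83\,\zeta\,\big(1-4(c-1)\lambda\big). \tag{2.3}
\]
Let $F=\mathbb C[J,J',\ldots]$ be the Fock space of a current with $J(z)J(w)\sim\ell(z-w)^{-2}$, and let $V=F\otimes\cW$. The derivative on $V$ splits as $\partial=\partial_F+\partial_W$. The projection $\pi:V\to\cW$ sets $J$ and its derivatives to zero. Define
\[
\cQ(\tau)=\oint\Big[W+JT+\frac{J^3}{6\ell}-\frac{\omega}{4\ell}\,J\coth\Big(\frac{\omega\tau\partial}2\Big)J'\Big]
=-\frac{\partial_F}{\tau}+\sum_{i\ge1}\tau^{i-1}A_i. \tag{2.4}
\]
With $\delta_s=\partial/\partial J^{(s)}$, the modes $L_n$ of $T$ and the Bernoulli numbers $B_{2r}$, Wick's theorem gives
\begin{align*}
A_1={}&W_{(0)}+\sum_{s\ge0}\Big[\frac{J^{(s)}}{s!}L_{s-1}+\ell\,(s+1)!\,L_{-s-3}\,\delta_s+(JJ')^{(s)}\delta_s\Big]\\
&+\frac\ell2\sum_{s,t\ge0}\frac{(s+1)!\,(t+1)!}{(s+t+3)!}\,J^{(s+t+3)}\delta_s\delta_t,\\
A_{2r}={}&-\frac{B_{2r}\,\omega^{2r}}{(2r)!}\sum_{s\ge0}J^{(s+2r+1)}\delta_s,\qquad A_{2r+1}=0\qquad(r\ge1). \tag{2.5}
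\end{align*}
The operator $A_i$ raises the weight by $i+1$ and is polynomial in $c,\lambda$. Nothing depends on the choice of $\zeta$, since $W,J,\omega,\tau^{-1}$ can be rescaled by a common factor.

For $G=\sum_{d\ge0}\tau^{d-\mu}G_d$ with $G_d$ of weight $d+1$, eq.~(1.2) reads
\[
\Delta_dG_d=\mu\sum_{i=1}^dA_iG_{d-i},\qquad \Delta_d=d\,\partial_F+(d-\mu)\,\partial_W. \tag{2.6}
\]
The operator $\Delta_d$ has an explicit left inverse. On a vector of weight $h+1\ge2$ put
\[
\iota=\sum_{s=0}^h\frac{(-1)^s(2h-s-1)!}{(s+1)!\,(2h)!}\,\partial^sL_1^{s+1}, \tag{2.7}
\]
and put $\iota=0$ in weights $0$ and $1$. In weight $h$ we have $[L_1^{s+1},\partial]=(s+1)(2h-s)L_1^s$. The sum for $\iota\partial$ therefore telescopes, and $\iota\partial=1$ in positive weight. Let $\iota_W$ and $\iota_F$ be this operator on the two factors of $V$. On $F$ the mode $L_1$ is the derivation $J^{(s)}\to s(s+1)J^{(s-1)}$. For $d\ge1$ put
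\[
R_d=\frac{\iota_W\pi}{d-\mu}+\sum_{s\ge0}\frac{(\mu-d)^s}{d^{s+1}}\,\partial_W^s\,\iota_F^{s+1}. \tag{2.8}
\]
The sum is finite on each vector. Since $\iota_F\Delta_d=d(1-\pi)+(d-\mu)\partial_W\iota_F$, the two terms of $R_d\Delta_d$ are $\pi$ and $1-\pi$ in positive weight. So $R_d\Delta_d=1$, and the only possible solution of (2.6) with $G_0=J$ is
\[
G_d(\mu)=\sum_{0<d_1<\cdots<d_r=d}\mu^r\,R_{d_r}A_{d_r-d_{r-1}}\cdots R_{d_2}A_{d_2-d_1}\,R_{d_1}A_{d_1}J. \tag{2.9}
\]
For example,
\begin{align*}
G_1&=\frac\mu2J^2+\frac{\mu\ell}{1-\mu}T,\\
G_2&=\frac{\mu^2}6J^3+\frac{\mu^2\ell}{1-\mu}\Big(JT+\frac{2W}{2-\mu}\Big)+\frac\mu{24}\Big(\mu\ell+\frac{\mu\ell c}{1-\mu}-\omega^2\Big)J''.
\end{align*}
The difficulty is that $\Delta_d$ is far from surjective, so (2.9) need not be a solution.

\medskip
Proposition 1: The currents (2.9) satisfy eq.~(2.6) for all $d$, identically in $c,\lambda,\mu$.

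\medskip
We prove this by constructing solutions from free fields for a Zariski dense set of parameters. Fix integers $N,n\ge1$ and $\beta\ge2$, and put
\[
b=\sqrt\beta,\qquad \alpha=b-b^{-1},\qquad \mu=nN(\beta-1).
\]
Take $N$ currents with $j_a(z)j_e(w)\sim\delta_{ae}(z-w)^{-2}$. Let $J=\frac2N\sum j_a$ and $\tilde j_a=j_a-\frac12J$, and let $\tilde B$ be the Fock space of the $\tilde j_a$. The Miura transformation [12]
\[
:\!(\tilde j_1-\alpha\partial)\cdots(\tilde j_N-\alpha\partial)\!:\;=\sum_rU_r(-\alpha\partial)^{N-r}
\]
embeds $W_N$ in $\tilde B$, with $T=-U_2$ and $W=U_3+\frac12(N-2)\alpha U_2'$. Explicitly,
\begin{align*}
T&=\tfrac12\sum\tilde j_a^2-\tfrac\alpha2\sum(N+1-2a)\,\tilde j_a',\\
\oint W&=\oint\Big[\tfrac13\sum\tilde j_a^3-\tfrac\alpha2\sum\sgn(a-e)\,\tilde j_a\tilde j_e'\Big].
\end{align*}
The standard values of the central charge and the norm of $W$ are
\[
c=(N-1)\big(1-N(N+1)\alpha^2\big),\qquad \zeta=\frac{(N-2)\big(4-N(N+2)\alpha^2\big)}{2N}.
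\]
Eq.~(2.1) then gives $\lambda=1/(2N\zeta)$, and eq.~(2.3) gives
\[
\ell=4/N,\qquad \omega=2N\alpha. \tag{2.10}
\]
We use (2.10) also for $N=1,2$, where $W=0$. Substituting $j_a=\tilde j_a+\frac12J$ shows that, with $\epsilon=\omega\tau$,
\[
\cQ=\oint\Big[\tfrac13\sum_aj_a^3+\tfrac12\sum_{a,e}j_aK_{ae}j_e'\Big],\qquad
K_{ae}=-\alpha\sgn(a-e)-\alpha\coth\frac{\epsilon\partial}2. \tag{2.11}
\]

For two $n$-tuples of points $z,w$ define
\[
\Phi_a(z,w)=\bigg(\frac{\prod_{i<l}(z_i-z_l)(w_i-w_l)}{\prod_{i,l}(z_i-w_l)}\bigg)^{\!\beta}\exp\Big(b\sum_i\int_{w_i}^{z_i}j_a(x)\,dx\Big),
\]
where $j_a(x)=\sum_sj_a^{(s)}x^s/s!$. Each weight component of $\Phi_a$ is a rational function of the points with values in the Fock space. Next put
\[
\Psi=\prod_{a=1}^N\Phi_a(y^{a-1},y^a),\qquad y^0_i=x_i+\tfrac\epsilon2,\quad y^N_i=x_i-\tfrac\epsilon2 .
\]
The variables are the $x_i$ and the $y^a_i$ with $0<a<N$. On the hyperplane $\sum x_i=0$ we use the $nN-1$ affine coordinates
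\[
t^a_i=y^{a-1}_i-y^a_i\quad(2\le a\le N),\qquad s_i=y^0_i-y^1_{i+1}\quad(1\le i<n).
\]
At their origin $x_{i+1}=x_i+\epsilon$, and $y^a_i=x_i-\epsilon/2$ for $a\ge1$. The only factors of $\Psi$ that vanish or are singular there are the powers $(t^a_i)^{-\beta}$ and $s_i^{-\beta}$. Let $\langle\cdot\rangle$ be the residue at this point, taken over a small torus. By homogeneity,
\[
\Gamma=\langle\Psi\rangle=\sum_{d\ge-1}\tau^{d-\mu}\,\Gamma_d,
\]
with $\Gamma_d\in F\otimes\tilde B$ of weight $d+1$.

\medskip
Lemma 1: $\partial\,\partial_\tau\Gamma=\mu\,\cQ(\tau)\Gamma$.

\medskip
Proof: We begin with one boson, for which the computation is the collective field identity of [13]. Call the $2n$ points $\xi_r$, with signs $\sigma_r=1$ for the $z$'s and $\sigma_r=-1$ for the $w$'s. On $\Phi$ the current acts as multiplication by $j(x)+\sum_rb\sigma_r/(x-\xi_r)$. Let $Y_r(x)$ be this function with its $r$-th pole removed, and evaluate $Y_r$ and $Y_r'$ at $\xi_r$. Summing residues gives
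\[
\tfrac13(j^3)_{(0)}\Phi=\sum_r\big(b\sigma_rY_r^2+\beta Y_r'\big)\Phi,\qquad
\partial_{\xi_r}^2\Phi=\big(\beta Y_r^2+b\sigma_rY_r'\big)\Phi .
\]
Eliminating $Y_r^2$, we find
\begin{align*}
\tfrac b3(j^3)_{(0)}\Phi=\Big[&\sum_i\big(\partial_{z_i}^2-\partial_{w_i}^2\big)+\beta\alpha\sum_i\big(j'(z_i)+j'(w_i)\big)\\
&-\beta(\beta-1)\sum_{i\ne l}\big((z_i-z_l)^{-2}-(w_i-w_l)^{-2}\big)\Big]\Phi. \tag{2.12}
\end{align*}

Apply this to each factor $\Phi_a(z^a,w^a)$ of $\Psi$. The inverse square terms cancel in pairs, because $z^{a+1}=w^a$ and $z^1=w^N+\epsilon$. The quadratic part of (2.11) is the derivation $j_a\to\sum_eK_{ae}j_e''$. So in $b\cQ\Psi$ the currents at a point $y^a_i$ with $0<a<N$ occur in the combination
\[
\beta\Big[\alpha(j_a'+j_{a+1}')+\sum_e(K_{a+1,e}-K_{ae})j_e'\Big]=0 .
\]
With $E=e^{\epsilon\partial}$, those at $y^0_i$ and $y^N_i$ combine into
\[
\beta\Big[\alpha(Ej_1'+j_N')+\sum_e(EK_{1e}-K_{Ne})j_e'\Big]
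=\beta\alpha\Big[E+1-(E-1)\coth\frac{\epsilon\partial}2\Big]\sum_ej_e'=0 .
\]
Only the second derivatives remain. Pair $z^{a+1}_i$ with $w^a_i$, counting $a$ modulo $N$, and factor the difference of squares. This gives
\[
b\,\cQ\Psi=\sum_{a<N}\sum_i\frac{\partial X^a_i}{\partial y^a_i}+\sum_i\frac{\partial X^N_i}{\partial x_i},\qquad
X^a_i=\big(\partial_{z^{a+1}_i}-\partial_{w^a_i}\big)\prod_e\Phi_e .
\]
Here $\sum_iX^N_i=2\,\partial_\epsilon\Psi$.

The residue kills derivatives along the hyperplane, namely $\partial/\partial y^a_i$ and $\partial/\partial x_i-\partial/\partial x_l$. The operator $\partial$ acts on $X^a_i$ by translating all the points. Hence $\langle\partial X^N_i/\partial x_i\rangle=\frac1n\partial\langle X^N_i\rangle$. The torus may be kept fixed under small changes of $\epsilon$, so
\[
b\,\cQ\Gamma=\frac2n\,\partial\,\partial_\epsilon\Gamma .
\]
This is the claim, because $\mu=nNb\alpha$ and $\epsilon=2N\alpha\tau$. (QED)

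\medskip
The constant $\Gamma_{-1}$ drops out of the equation. Thus the $\Gamma_d$ with $d\ge0$ satisfy (2.6), with $\tilde B$ in place of $\cW$. The case $d=0$ says $\partial_W\Gamma_0=0$, so $\Gamma_0=\gamma J$ for some number $\gamma$.

\medskip
Lemma 2: $\gamma\ne0$.

\medskip
Proof: First let $N=1$. Then $\Delta_d=d\,\partial$, so $\gamma$ determines all $\Gamma_d$ with $d\ge0$. Also $\gamma$ is a nonzero multiple of $\Gamma_{-1}$, since $\sum(z_i-w_i)=n\epsilon$. So $\Gamma_{-1}=0$ would imply $\Gamma=0$.

Now substitute $j_1(x)=\rho x^2$. The exponential in $\Psi$ becomes $\exp\big(b\rho(\epsilon\sum x_i^2+n\epsilon^3/12)\big)$. At $s=0$ the derivative of $\sum x_l^2$ with respect to $s_i$ is $-i(n-i)\epsilon\ne0$. The rational factor is $\prod s_i^{-\beta}$ times a function regular and nonzero at $s=0$. Hence $\Gamma$ is an exponential in $\rho$ times a polynomial in $\rho$ of degree exactly $(n-1)(\beta-1)$. So $\Gamma\ne0$, and both $\Gamma_{-1}$ and $\gamma$ are nonzero.

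For $N\ge2$ substitute $j_1=0$ and constants $j_a=\rho_a$ for $a\ge2$. The exponential becomes $\exp(b\sum_{a,i}\rho_at^a_i)$. In the coefficient of $\prod_a\rho_a^{n(\beta-1)}$, the residue in $t$ evaluates the regular factors at $t=0$. There the factors from $a\ge2$ cancel up to sign, and the factor from $a=1$ is the rational function of the case $N=1$. This coefficient is therefore a nonzero multiple of the constant $\Gamma_{-1}$ of that case.

It follows that $\Gamma_d\ne0$ for $d=n(N-1)(\beta-1)-1$, and $0\le d<\mu$. But $\gamma=0$ would force $\Gamma_d=0$ throughout this range, since $\Delta_d$ is injective for $0<d<\mu$. (QED)

\medskip
Proof of Proposition 1: Fix $d\ge1$, and let $E_d$ be the difference of the two sides of (2.6), evaluated on (2.9). It has weight $d+2$. Its coefficients are polynomial in $c,\lambda$ and rational in $\mu$, with poles only at $1,\ldots,d$.

Take $N\ge d+2$, so that $\mu=nN(\beta-1)>d$. At generic level the map $\cW\to W_N$ is onto, and the two algebras have the same dimensions in weights at most $N$. So for all but finitely many $\beta$ we have a homomorphism $\cW\to\tilde B$ that is injective in these weights. It commutes with all $A_i$ and $R_i$, which are built from modes of $J,T,W$. By Lemmas 1 and 2 it sends $G_i$ to $\Gamma_i/\gamma$ for $i\le d$. Hence it sends $E_d$ to zero, and $E_d=0$ at these parameters.

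Varying $n$ shows that $E_d$ vanishes for all $\mu$. Varying $\beta$ shows that it vanishes on the curve (2.1). These curves are distinct for distinct $N$, so $E_d=0$ identically. (QED)

\section{Involutive Quantum Charges at All Parameters}

By (2.8) and (2.9), $G_d$ is regular at $\mu=m$ for $d<m$ and has at most a simple pole there for $d\ge m$. Since $\pi A_i=0$ for $i\ge2$, the residue of $G_m$ is $-m\,\iota_W\pi A_1G_{m-1}(m)$, which does not involve $J$. We normalize it by setting $H_2=T$ and, for $m\ge2$,
\[
\boxed{\,H_{m+1}=\frac{(m-1)!\,(m+1)!}{6\,(-2m)^{m-1}\,\ell}\;\iota_W\,\pi\,A_1\,G_{m-1}(m),\qquad Q_{m+1}=\oint H_{m+1}.\,} \tag{3.1}
\]
Together with (2.5) and (2.7)--(2.9), this expresses every density as a finite sum of explicit operators applied to $J$. The first charges after $Q_2=\oint T$ are
\[
Q_3=\oint W,\qquad Q_4=\oint\Big(W^4-\frac\ell2(TT)\Big),\qquad Q_5=\oint\Big(W^5-8\ell\,(TW)\Big). \tag{3.2}
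\]

To study them, give $\partial^sW^i$ the degree $i-1$ and filter $\cW$ by the total degree of normally ordered monomials. A monomial of weight $h$ with $r$ factors and $s$ derivatives has degree $h-r-s$ and parity $(-1)^{h-s}$.

\medskip
Lemma 3: For $n\ge0$ we have $\deg X_{(n)}Y\le\deg X+\deg Y-1$, and the associated graded algebra $P$ is the algebra of differential polynomials in the $W^i$. Moreover,
\[
W_{(0)}W^i=\kappa_i\,\partial W^{i+1}+(\text{degree}<i),\qquad \kappa_2=2,\quad \kappa_i=\frac2{i+1}\ \ (i\ge3). \tag{3.3}
\]

Proof: The current $W^i_{(n)}W^l$ has weight $i+l-n-1$ and parity $(-1)^{i+l}$. The only candidate for a monomial of degree above $i+l-3$ is $W^{i+l-1}$, and its parity is wrong. So the inequality holds for the generators. The Wick formulas extend it to all currents [14], and free generation gives the statement about $P$.

The same count gives the form of (3.3) and shows that $\deg L_1W^i\le i-3$ whenever $L_1W^i\ne0$. Apply $L_1$ to (3.3), using $[L_1,W_{(0)}]=4W_{(1)}$. In degree $i$ we get $4W_{(1)}W^i=2(i+1)\kappa_iW^{i+1}$. Finally $W_{(1)}T=3W$, and $W_{(1)}W^i=W^{i+1}$ for $i\ge3$. (QED)

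\medskip
Proposition 2: The density $H_{m+1}$ is polynomial in $c,\lambda$, and it equals $W^{m+1}$ plus terms of lower degree.

\medskip
Proof: Eq.~(2.5) gives
\[
\pi A_1=W_{(0)}\pi+\ell\sum_s(s+1)!\,L_{-s-3}\,\pi\,\delta_s,\qquad
\pi G_d=\frac\mu{d-\mu}\,\iota_W\pi A_1G_{d-1}. \tag{3.4}
\]
As $\pi G_0=0$, induction shows that every $\pi A_1G_d$ is divisible by $\ell$. This proves polynomiality.

For $d\ge2$ the sum over $s$ in (3.4) contributes to $\pi G_d$ only in degrees below $d$. Also $\iota_W$ preserves the filtration. Starting from $\pi G_1=\mu\ell T/(1-\mu)$ and using (3.3), the coefficient of $W^{d+1}$ in $\pi G_d$ is
\[
\frac{\ell\,\mu^d}{(1-\mu)\cdots(d-\mu)}\cdot\frac{6\cdot2^{d-1}}{(d+1)!}\qquad(d\ge2).
\]
Taking $d=m$ and the residue at $\mu=m$ gives the normalization in (3.1). (QED)

\medskip
In particular, no $Q_m$ vanishes at any value of $(c,\lambda)$. Our uniqueness statement extends the one proved in [1] for $k=1$.

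\medskip
Proposition 3: Fix any $c,\lambda\in\mathbb C$. Let $X$ have weight $m+1\ge2$, and suppose that $\oint X$ commutes with $Q_3$. If $W^{m+1}$ does not occur in $X$, then $\oint X=0$.

\medskip
Proof: Suppose $\oint X\ne0$. Choose a representative of least degree, and let $x\in P$ be its leading part, so that $x\notin\partial P$. By Lemma 3, $W_{(0)}$ induces a derivation $\delta$ of $P$ that raises the degree by one. Since $\partial$ is injective on nonconstant elements of $P$, the hypothesis gives $\delta x\in\partial P$.

Rescale the generators to $w_0,w_1,\ldots$ with $\delta w_i=\partial w_{i+1}$, and represent $\partial^sw_i$ by $q^s\eta^i$. The part of $P$ with $r$ factors becomes the space of symmetric polynomials in $r$ pairs $(q_a,\eta_a)$. There $\partial$ is multiplication by $\sum q_a$ and $\delta$ is multiplication by $\sum q_a\eta_a$. For $r\ge2$ these two polynomials are coprime, so the $r$-factor part of $x$ lies in $\partial P$.

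Thus, modulo $\partial P$, $x$ is a nonzero multiple of $W^{m+1}$. Total derivatives do not contain $W^{m+1}$, so it occurs in $X$, a contradiction. (QED)

\medskip
Commutativity follows from the uniqueness of the solution of (1.2).

\medskip
Proposition 4: For all $d\ge0$,
\[
\sum_{i+l=d}\Big[\oint G_i(\mu),\oint G_l(\nu)\Big]=0. \tag{3.5}
\]
Consequently $[Q_m,Q_n]=0$ for all $m,n\ge2$ and all $c,\lambda$.

\medskip
Proof: Work first over the field $\mathbb C(c,\lambda,\mu,\nu)$. Put $\theta=\mu/(\mu+\nu)$ and
\[
X*Y=\sum_{r\ge0}\frac{(-\theta\partial)^r}{r!}\big(X_{(r)}Y\big).
\]
Then $(\partial X)*Y=\theta\,\partial(X*Y)$ and $X*(\partial Y)=(1-\theta)\,\partial(X*Y)$. The coefficients of $\cQ(\tau)$ are zero modes, so they are derivations of this product. For $Z=G(\mu)*G(\nu)$, Proposition 1 therefore gives
\[
\cQ Z=\frac1\mu\big(\partial\partial_\tau G(\mu)\big)*G(\nu)+\frac1\nu\,G(\mu)*\big(\partial\partial_\tau G(\nu)\big)=\frac1{\mu+\nu}\,\partial\partial_\tau Z .
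\]
So the coefficients $Z_d=\sum_{i+l=d}G_i(\mu)*G_l(\nu)$, which have weight $d+1$, satisfy (2.6) with parameter $\mu+\nu$. But $Z_0=J*J=0$, and hence all $Z_d$ vanish. Modulo total derivatives this is (3.5).

Now take $d=m+n-2$ in (3.5), and take residues at $\mu=m-1$ and $\nu=n-1$. Only the term $i=m-1$, $l=n-1$ has both poles. After applying $\pi$ and dividing by $\ell^2$ we obtain $(H_m)_{(0)}H_n\in\partial\cW$ for generic $c,\lambda$. In positive weight $\partial\cW$ is the kernel of $1-\partial\iota$. The statement is therefore a polynomial identity in $c,\lambda$, and it holds for all their values. (QED)

\medskip
Propositions 2--4 together give the main result. For every $c$ and $\lambda$, the charges (3.1) commute, and together with $\oint1$ they form a basis of the local charges of $\cW(c,\lambda)$ that commute with $Q_3$.

\section{Quantum KP Hierarchy in Both Hamiltonian Structures}

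By Proposition 4, the flows
\[
\frac{\partial X}{\partial t_m}=[X,Q_{m+1}],\qquad X\in\cW(c,\lambda),\quad m\ge1, \tag{4.1}
\]
commute and conserve every $Q_n$. We first compare them with those of [1]. Let $u_r(p)$ be the currents constructed there from two bosons $\bar j,j$, and put
\[
T=\frac{u_0}{1-2p},\qquad W=u_1+\frac12u_0',\qquad \ell=-4p(1-p)(1-2p),\qquad \omega=2. \tag{4.2}
\]

Proposition 5: With the data (4.2), eq.~(3.1) defines commuting charges of the two boson model at every level $k=1/p\ne2$. In the classical limit $p\to0$, the charge $p\,Q_{m+1}$ tends to a nonzero multiple of $\oint\Res L^m$.

\medskip
Proof: The operator products in eq.~(2.23) of [1] give $W_{(5)}W=\frac13(1+p)(1+2p)(3-4p)$, so $\zeta=\frac12(1-4p^2)(3-4p)$. Inserting this and (2.2) into (2.3) yields the $\ell$ and $\omega$ of (4.2). So the charges commute for generic $p$. They are regular for $p\ne\frac12$, because the division by $\ell$ is exact by (3.4). Commutativity follows by continuity.

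For the limit, rescale both bosons by $p^{-1/2}$. Then $pT$ and $pW$ tend to classical currents, and the operators $W_{(0)}$, $L_n$ ($n\ge-1$) and $\ell L_{-n}$ are regular at $p=0$. So $p\,Q_{m+1}$ has a limit, which is conserved by the classical $t_2$ flow. Up to sign, the linear part of this flow is $\bar j\to\bar j''$, $j\to-j''$.

Represent monomials by polynomials as in Proposition 3, with variables $\bar q_a$ and $q_a$ for the derivatives on $\bar j$ and $j$. The linear flow is multiplication by $\sum\bar q_a^2-\sum q_a^2$. For two or more factors, this is divisible by $\sum\bar q_a+\sum q_a$ only in the case of one $\bar j$ and one $j$. The part of a conserved charge with the fewest factors is conserved by the linear flow. Hence a conserved charge of weight $m+1$ is determined by its coefficient of $\oint\bar jj^{(m-1)}$, and our limit is a multiple of $\oint\Res L^m$.

Finally, follow the bilinear part through (3.4) modulo total derivatives. It starts from $\bar jj$, and each step multiplies it by a nonzero constant times $\bar q-q$. So the multiple is not zero. (QED)

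\medskip
For example, eqs.~(3.2) and (4.2) give
\[
Q_4=(4-6p)\oint\Big(u_2+\frac p{1-2p}(u_0u_0)\Big),
\]
which is the charge of [1] up to normalization. As here, the two boson image of a charge may vanish at isolated levels. Its first nonzero Taylor coefficient in $p$ then takes its place, and commutativity is preserved. At $k=1$ we have $(c,\lambda)=(-4,0)$, and Proposition 3 identifies our charges, up to normalization, with those of eqs.~(3.15)--(3.16) of [1]. This proves the conjecture of Yu and Wu.

They also asked about reductions to quantum KdV hierarchies. With the data (2.10), eq.~(3.1) gives commuting charges of $W_N$ that are polynomial in $\alpha$. For $N=2$ we set $W=0$. The proofs of Propositions 1 and 4 then apply to the Virasoro algebra, with only $n$ and $\beta$ varying.

These charges are nonzero for every $\alpha$ when $N$ does not divide $m$. To see this, let $f_d$ be the part of $G_d$ without derivatives, and write $\partial_a=\partial/\partial j_a$. The terms of (2.6) with one derivative say
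\[
(d-\mu)\,\partial_af_d+\frac\mu N\sum_e\partial_ef_d=2\mu\,j_a\partial_af_{d-1}.
\]
Define $S_r$ by $\prod_a(1-tj_a)^{\mu/N}=\sum_rS_rt^r$. These polynomials obey $\partial_aS_{d+1}=j_a\partial_aS_d-\frac\mu NS_d$ and $\sum_e\partial_eS_{d+1}=(d-\mu)S_d$. It follows that
\[
f_d=-\frac2\mu\,S_{d+1}\prod_{i=1}^d\frac{2\mu}{i-\mu}.
\]
So the derivative-free part of $H_{m+1}$ is a nonzero multiple of $S_{m+1}$ at $\mu=m$. This is the dispersionless Gelfand--Dickey density, which does not vanish when $N\nmid m$. For $N=2$, the uniqueness theorem of [7] identifies our charges with the quantum KdV charges constructed there.

\medskip
We turn to the first Hamiltonian structure. The linear algebra $W_{1+\infty}$ of central charge $C$ is freely generated by currents $v_r$, $r\ge0$, of weight $r+1$. For $C=N$ it is realized by $N$ complex fermions as $v_r=\sum_a:\!\psi_a^{(r)}\psi_a^*\!:$, and this realization is faithful in weights at most $N$ [15]. For every $C$ the current $v_1-\frac12v_0'$ is a conformal vector, so the operator $\iota$ is defined. The first nontrivial KP Hamiltonian is $\oint(v_2+g(v_0v_0))$, where $g$ is a coupling. Subtracting a multiple of the translation operator, put
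\[
\cK=(v_2)_{(0)}+g\big[(v_0v_0)_{(0)}-2C\partial\big].
\]

Proposition 6: For every $C$, the recursion
\[
\partial\Big(d-g\frac\partial{\partial g}\Big)P_d=\cK P_{d-1},\qquad P_0=v_0, \tag{4.3}
\]
has a solution in $W_{1+\infty}[g]$, given by $P_d=(d-g\,\partial_g)^{-1}\iota\,\cK P_{d-1}$, with $\deg_gP_d<d$ for $d\ge1$. The charges $\oint P_d$ commute. For each value of $g$, they and $\oint1$ form a basis of the local charges annihilated by $\cK$.

\medskip
Proof: Since $\cK v_0$ does not contain $g$, the stated formula defines $P_d$ by induction, with the stated bound on its degree. Eq.~(4.3) and commutativity are then polynomial identities in $C$. It suffices to check each of them in the fermionic realization for large $C=N$.

Bosonization gives the $N$ boson model of Section 2 at $\alpha=0$. There $\zeta\ne0$, so the homomorphism $\cW\to\tilde B$ persists. Also $\omega=0$, and
\[
J=\tfrac2Nv_0,\qquad A_1=(v_2)_{(0)},\qquad A_i=0\ \ (i>1),\qquad \partial_W=\partial-\tfrac1{2N}(v_0v_0)_{(0)}.
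\]
By (2.9) the Taylor series at $\mu=0$ has the form $G_d=\sum_{r\ge0}\mu^{d+r}G_{d,r}$. Eq.~(2.6) becomes
\[
d\,\partial G_{d,r}=A_1G_{d-1,r}+\partial_WG_{d,r-1}.
\]
As $\cK=A_1-2Ng\,\partial_W$, it follows that
\[
\frac N2\sum_{i+r=d}(-2Ng)^rG_{i,r}
\]
solves (4.3). It has no $g^d$ term for $d\ge1$, so it equals $P_d$. The coefficient of $\mu^d\nu^{d'}$ in the identities (3.5) gives $[\oint P_d,\oint P_{d'}]=0$, power by power in $g$.

For the last claim we use $(v_2)_{(0)}v_r=2\partial v_{r+1}-\partial^2v_r$. It shows that $\oint P_d$ equals $(2^d/d!)\oint v_d$ plus terms of lower weight. Direct computation gives $(P_2)_{(0)}=2\cK$, so $\cK$ annihilates every $\oint P_d$.

Conversely, if $\cK$ annihilates a charge, then $(v_2)_{(0)}$ annihilates its component of highest weight. Filter by the number of factors and argue as in Proposition 3, now with the multiplier $\sum q_a(2\eta_a-q_a)$. That component is then a multiple of some $\oint v_d$, or of $\oint1$. Subtracting a multiple of $\oint P_d$ and repeating finishes the proof. (QED)

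\medskip
This proves the conjecture of [2] and solves the last problem posed in [1].

We close with the limits of these results. Eq.~(3.1) is a finite sum of explicit operators, but it does not give a product formula for each monomial coefficient, as [1] does at $k=1$. Eq.~(4.3) generates the quantum charges recursively, but it is not a Lenard recursion between two brackets, so the doubt raised in [1] about a quantum bi-Hamiltonian structure is not settled. We have not studied the spectrum of the charges in representations.

\bigskip
\begin{center}
{\large REFERENCES}
\end{center}
\begin{itemize}
\item[1.] F. Yu and Y.-S. Wu, On the KP hierarchy, $\hat W_\infty$ algebra, and conformal $SL(2,R)/U(1)$ model: II. The quantum case, hep-th/9210118.
\item[2.] M. Freeman and P. West, On the quantum KP hierarchy and its relation to the non-linear Schr\"odinger equation, hep-th/9208013; see also hep-th/9303119.
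\item[3.] A. R. Linshaw, Compos. Math. 157 (2021) 12, arXiv:1710.02275.
\item[4.] B. Feigin and E. Frenkel, Integrals of motion and quantum groups, hep-th/9310022.
\item[5.] B. Feigin and E. Frenkel, math/9902103; V. A. Fateev and S. L. Lukyanov, hep-th/0510271.
\item[6.] T. Proch\'azka and A. Watanabe, arXiv:2301.05147; M. Kudrna and T. Proch\'azka, arXiv:2508.20793.
\item[7.] H. Zhao, An explicit construction of commuting quantum KdV Hamiltonians in the universal Virasoro vertex algebra, arXiv:2611.06767.
\item[8.] A. V. Litvinov, arXiv:1307.8094; M. N. Alfimov and A. V. Litvinov, arXiv:1411.3313.
\item[9.] A. Buryak and P. Rossi, arXiv:1503.03687; A. Buryak, B. Dubrovin, J. Gu\'er\'e and P. Rossi, arXiv:1609.04059.
\item[10.] B. Feigin, T. Kojima, J. Shiraishi and H. Watanabe, arXiv:0705.0427 and arXiv:0705.0627; B. Feigin, M. Jimbo and E. Mukhin, arXiv:1705.07984.
\item[11.] V. Bazhanov, S. Lukyanov and A. Zamolodchikov, Commun. Math. Phys. 177 (1996) 381; 190 (1997) 247.
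\item[12.] V. A. Fateev and S. L. Lukyanov, Int. J. Mod. Phys. A3 (1988) 507; T. Proch\'azka, arXiv:1411.7697.
\item[13.] H. Awata, Y. Matsuo, S. Odake and J. Shiraishi, Phys. Lett. B347 (1995) 49.
\item[14.] H. Li, Commun. Contemp. Math. 6 (2004) 61.
\item[15.] E. Frenkel, V. Kac, A. Radul and W. Wang, Commun. Math. Phys. 170 (1995) 337.
\end{itemize}

\end{document}
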